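\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Short time kernel asymptotics for Young SDE\\
by finite-dimensional conditioning
\footnote{{\bf Mathematics Subject Classification:} 60H10, 60G15, 60F10.
{\bf Keywords:} fractional Brownian motion, Young integral, Laplace method,
short time asymptotics.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
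We give a short proof of Inahama's on-diagonal and off-diagonal expansions for the
density of a stochastic differential equation driven by fractional Brownian motion
with Hurst parameter $H\in(1/2,1)$. The hypotheses are unchanged: a drift is allowed,
and ellipticity is required only at the starting point. Instead of Malliavin calculus,
we condition on all but $n$ Gaussian coordinates, $n$ being the dimension of the
state space. The proof also shows that the series contains only products of
$t^{2H}$, $t$ and $t^{2-2H}$.
\end{abstract}

\section{Introduction}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dy_t=\sum_{i=1}^d V_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=a\in\R^n .
\end{equation}
For Brownian motion $w$, the density $p(t,a,a')$ of $y_t$ is a heat kernel.
Probabilistic derivations of its expansion as $t\searrow0$ include those of Bismut
\cite{bi}, Watanabe \cite{wa}, Ben Arous \cite{ba} and Kusuoka and Stroock \cite{ks}.
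They combine Laplace's method on Wiener space with Malliavin calculus.

Our subject is the case where $w$ is a fractional Brownian motion (fBm) with Hurst
parameter $H\in(1/2,1)$ and the integrals are Young integrals. Baudoin and Ouyang
\cite{bo} obtained an expansion for $a'$ near $a$, assuming $V_0=0$, $n=d$,
ellipticity everywhere and a structure condition on the brackets $[V_i,V_j]$.
Inahama \cite{in} proved the general theorem, in which one assumes ellipticity at $a$
and a unique non-degenerate energy minimizer. His proof, and those for $H\le1/2$ in
\cite{in2,inn}, expand the pullback of a delta function in Watanabe's spaces of
generalized Wiener functionals.

We reprove the two main theorems of \cite{in} by integrating over $n$-dimensional
affine subspaces of the path space. Near the minimizer, the implicit function theorem
turns the density into an ordinary expectation, which Taylor's formula expands.
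The main issue is to discard the other paths, since large deviations control their
probability but not their contribution to the density at a point. For this we perturb
the driving path during the time interval $[0,1/N]$ only. Unless the path is large,
a perturbation with increment $v$ moves the end point by at least $2^{-N}|v|$.
This deterministic inequality does the work of the Malliavin covariance estimate
and of integration by parts.

Several ingredients are classical. The splitting of the Gaussian space along the
tangent and normal spaces of the constraint, with a change of variables in the normal
directions, goes back to Bismut \cite{bi}. The splitting also appears in
\cite[Section 3]{bmn} and \cite[Section 8.2]{in}. Studying image measures on
finite-dimensional slices is the stratification method \cite{dls}; see also
\cite{akss}. The compactness argument in Lemma \ref{lm.far} follows
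\cite[Lemma 8.1]{in}, and cancellation of odd terms by symmetry is used in \cite{wa}.
What we add is the bound given by Propositions \ref{pr.move} and \ref{pr.bound},
and the treatment of $t^H$ and $t^{1-H}$ as two independent variables of a single
smooth function.

Section 2 states the results. Section 3 contains the deterministic estimate, and
Section 4 lists the facts on Gaussian measures that we need. Section 5 proves the
upper bound for contributions to the density. The expansions are proved in Section 6.
Section 7 compares the argument with the preceding ones.

\section{Setting and main results}

\subsection{Setting}

Fix $H\in(1/2,1)$. The components of $w=(w^1,\dots,w^d)$ are independent centered
continuous Gaussian processes with $w^i_0=0$ and $\E[(w^i_t-w^i_s)^2]=|t-s|^{2H}$.
The vector fields $V_0,\dots,V_d$ on $\R^n$ are smooth, and bounded together with
each of their derivatives. We write $\sigma=[V_1,\dots,V_d]$, and $\cH$ for the
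Cameron--Martin space of $(w_t)_{0\le t\le1}$. The letter $C$ denotes positive
constants whose value may vary.

\subsection{Assumptions}

Let $K_a^{a'}$ be the set of $\gamma\in\cH$ for which the solution of
$d\phi=\sigma(\phi)\,d\gamma$, $\phi_0=a$, satisfies $\phi_1=a'$.
The assumptions are those of \cite{in}.

\medskip\noindent
{\bf (A1):} The matrix $\sigma(a)$ has rank $n$.

\medskip\noindent
{\bf (A2):} $K_a^{a'}$ has exactly one element $\bar\gamma$ of least $\cH$-norm.

\medskip\noindent
{\bf (A3):} Every smooth curve $u\mapsto\gamma(u)$ in $K_a^{a'}$ with
$\gamma(0)=\bar\gamma$ and $\gamma'(0)\ne0$ satisfies
$(d/du)^2|_{u=0}\,\|\gamma(u)\|_{\cH}^2>0$.

\medskip
If $a'=a$, then {\bf (A2)} and {\bf (A3)} hold automatically, with $\bar\gamma=0$.

Under {\bf (A1)}, $y_t$ has a continuous density $p(t,a,\cdot)$ for $t>0$ \cite{bh}.
Thus, if $B_r$ is the closed ball of radius $r$ about $a'$ and $|B_r|$ is its volume,
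\begin{equation}\label{dens}
p(t,a,a')=\lim_{r\searrow0}|B_r|^{-1}\,\PP(y_t\in B_r).
\end{equation}
We need this fact only to give $p(t,a,a')$ a meaning. Our proof establishes the
expansion for both the upper and the lower limit in (\ref{dens}).

\subsection{Index sets}

Let $\N=\{0,1,2,\dots\}$ and
\[
\Lambda=\{\,i+j(H^{-1}-1)\mid i,j\in\N\,\}=\{0=\lambda_0<\lambda_1<\cdots\}.
\]
This set equals both index sets $\Lambda_3$ and $\Lambda_4=\Lambda_3+\Lambda_3'$
of the theorems in \cite{in}. Indeed, $\Lambda_3$ and $\Lambda_3'$ are the additive
semigroups generated by the numbers
\[
n_1+n_2H^{-1}-k=(n_1+n_2-k)+n_2(H^{-1}-1),\qquad n_1,n_2\in\N,\quad n_1+n_2\ge k,
\]
for $k=1$ and $k=2$ respectively. In each case the generators lie in $\Lambda$ and
include $0$, $1$ and $H^{-1}-1$.

\subsection{Statement of the main results}

The following are Theorems 2.1 and 2.2 of \cite{in}.

\begin{tm}\label{tm.on}
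Under {\bf (A1)} there are real constants $c_{\lambda_k}$ such that, as $t\searrow0$,
\[
p(t,a,a)\sim t^{-nH}\sum_{k\ge0}c_{\lambda_k}t^{\lambda_kH}.
\]
\end{tm}

\begin{tm}\label{tm.off}
Let $a'\ne a$. Under {\bf (A1)}--{\bf (A3)} there are real constants $\beta$ and
$\alpha_{\lambda_k}$ such that, as $t\searrow0$,
\[
p(t,a,a')\sim
\exp\Bigl(-\frac{\|\bar\gamma\|_{\cH}^2}{2t^{2H}}+\frac{\beta}{t^{2H-1}}\Bigr)\,
t^{-nH}\sum_{k\ge0}\alpha_{\lambda_k}t^{\lambda_kH}.
\]
\end{tm}

We prove them together, in a slightly sharper form.

\begin{tm}\label{tm.main}
Assume {\bf (A1)}--{\bf (A3)}, where $a'=a$ is allowed. There are real constants
$\beta$ and $c_{ij}$ $(i,j\in\N)$ such that, for every $m\ge1$, as $t\searrow0$,
\[
p(t,a,a')=
\exp\Bigl(-\frac{\|\bar\gamma\|_{\cH}^2}{2t^{2H}}+\frac{\beta}{t^{2H-1}}\Bigr)\,
t^{-nH}\Bigl\{\sum_{i+j<m}c_{ij}\,t^{iH+j(1-H)}+O(t^{m(1-H)})\Bigr\}.
\]
Moreover $c_{00}>0$, and $c_{ij}=0$ when $i+j$ is odd. If $a'=a$, then $\beta=0$.
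\end{tm}

To get Theorems \ref{tm.on} and \ref{tm.off} with remainder $O(t^{\lambda_{k+1}H})$
in the series, take $m(1-H)\ge\lambda_{k+1}H$ and collect equal powers of $t$.

\subsection{Outline of proof}

By scaling, $y_t$ has the law of $F(t^Hw,t)$ for a fixed smooth map $F$. Near
$\bar\gamma$ we solve the equation $F=a'$ for $n$ Gaussian coordinates in terms of
the others. The contribution of these paths to the density is then the Laplace
integral (\ref{local}). Assumption {\bf (A3)} supplies an integrable majorant for its
Taylor expansion in $(t^H,t^{1-H})$. By Proposition \ref{pr.bound} and {\bf (A2)},
the remaining paths contribute an exponentially smaller amount.

\section{Basic properties of Young ODE}

Fix $\alpha\in(1/2,H)$. For a path $x$ on $[0,1]$ put
$\|x\|=\sup_{\tau\ne\tau'}|x_\tau-x_{\tau'}|/|\tau-\tau'|^\alpha$.
Let $\cX$ be the Banach space of $\R^d$-valued paths with $x_0=0$ and $\|x\|<\infty$.
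We quote two facts.

\medskip\noindent
{\bf (a)} Young's inequality \cite{yo}:
$\|\int_0^{\cdot}f\,dx\|\le C(|f_0|+\|f\|)\|x\|$.

\medskip\noindent
{\bf (b)} For $(b,x,s)\in\R^n\times\cX\times\R$, the equation
\[
dy_\tau=\sigma(y_\tau)\,dx_\tau+sV_0(y_\tau)\,d\tau,\qquad y_0=b,
\]
has a unique $\alpha$-H\"older solution \cite{ly}. Denote its value at time $1$ by
$\Phi(b,x,s)$. The map $F(x,s)=\Phi(a,x,s)$ is Fr\'echet $C^\infty$ on
$\cX\times\R$ \cite{ll}. (The result in \cite{ll} concerns paths of finite
$1/\alpha$-variation, and $(x,s)\mapsto(x_\tau,s\tau)_{0\le\tau\le1}$ is a bounded
linear map into that space.)

\medskip
Since $(w_{t\tau})_\tau$ and $(t^Hw_\tau)_\tau$ have the same law, the solution of
(\ref{sde}) satisfies
\begin{equation}\label{scale}
y_t\overset{\rm law}{=}F(\ve w,t),\qquad \ve=t^H .
\end{equation}

\begin{lm}\label{lm.flow}
We have $D_xF(0,0)h=\sigma(a)h_1$ for $h\in\cX$. There is $\rho>0$ such that, if
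$\|x\|\le\rho$ and $|s|\le\rho$, then
\[
|\Phi(b,x,s)-\Phi(b',x,s)|\ge|b-b'|/2\qquad(b,b'\in\R^n).
\]
\end{lm}

\begin{proof}
Put $X_\tau=(x_\tau,s\tau)$ and $V=[\sigma,V_0]$, so that $dy=V(y)\,dX$ and
$\|X\|\le2\rho$. By (a), $\|y\|\le C(1+\|y\|)\|X\|$. For small $\rho$ this gives
$\|y\|\le C\|X\|\le1$, whatever the starting point. Hence
\[
F(x,0)-a-\sigma(a)x_1=\int_0^1(\sigma(y)-\sigma(a))\,dx=O(\|x\|^2),
\]
which is the first assertion.

Let $y,y'$ start from $b,b'$ and put $\Delta=y-y'$. Then $V(y)-V(y')=M\Delta$, where
$M=\int_0^1\nabla V(y'+\theta\Delta)\,d\theta$ satisfies $\sup|M|+\|M\|\le C$.
By (a), $\|\Delta\|\le C\rho(|\Delta_0|+\|\Delta\|)$. If $C\rho\le1/3$, we obtain
$|\Delta_1-\Delta_0|\le\|\Delta\|\le|\Delta_0|/2$.
\end{proof}

Assume {\bf (A1)} from now on. Choose a $d\times n$ matrix $\Theta$ with
$\sigma(a)\Theta={\rm Id}_n$, and a smooth function $g$ on $\R$ which equals $0$ on
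$(-\infty,0]$ and $1$ on $[1,\infty)$. For integers $N\ge1$ and $v\in\R^n$ define
\[
k^N_v(\tau)=g(N\tau)\,\Theta v\qquad(0\le\tau\le1).
\]

\begin{pr}\label{pr.move}
There is $\rho>0$ such that, for all $N\ge1$,
\[
|F(x+k^N_v,s)-F(x,s)|\ge2^{-N}|v|
\]
whenever $|s|\le\rho$ and both $\|x\|$ and $\|x+k^N_v\|$ are at most $\rho N^\alpha$.
\end{pr}

\begin{proof}
By Lemma \ref{lm.flow}, $D_xF(0,0)k^1_v=v$. Decrease the $\rho$ of that lemma so that
$|D_xF(x,s)k^1_v-v|\le|v|/2$ for all $v$ when $\|x\|,|s|\le\rho$. Integration along
the segment from $x$ to $x+k^1_v$ proves the case $N=1$.

In general, cut $[0,1]$ into $N$ equal intervals and reparametrize each by $[0,1]$.
The increments of either driver on each interval form a path of norm at most $\rho$,
and $s$ becomes $s/N$. On the first interval the drivers differ by $k^1_v$, so the
solutions are at least $|v|/2$ apart at time $1/N$. On each later interval the drivers
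have the same increments, so by Lemma \ref{lm.flow} the solutions retain at least
half of their distance.
\end{proof}

\section{Preliminaries on Gaussian measures}

Let $\cW$ be the closure of $\cH$ in $\cX$. It is a separable Banach space which
carries the law of $(w_\tau)_{0\le\tau\le1}$. We use the following standard facts;
see \cite[Chapters 2--3]{bog} and \cite[Section 3.4]{ds}.

\medskip\noindent
{\bf (G1)} A path $h$ lies in $\cH$ with $\|h\|_{\cH}\le c$ if and only if
$|\ell(h)|\le c\,\E[\ell(w)^2]^{1/2}$ for all finite linear combinations $\ell$ of the
evaluations $x\mapsto x^i_\tau$. In particular $\|h\|\le\|h\|_{\cH}$.
Closed balls of $\cH$ are compact in $\cW$.

\medskip\noindent
{\bf (G2)} For a finite-dimensional subspace $\cE\subset\cH$ we can write
$w=w'+\zeta$, where $w'$ and $\zeta$ are independent centered Gaussian vectors and
$\zeta$ is standard Gaussian on $(\cE,\|\cdot\|_{\cH})$. If $\ell\in\cW^*$ vanishes
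on the orthogonal complement of $\cE$ in $\cH$, then $\ell(w')=0$ almost surely.

\medskip\noindent
{\bf (G3)} (Fernique) $\E[\exp(c\|w\|^2)]<\infty$ for some $c>0$.

\medskip\noindent
{\bf (G4)} (Schilder's upper bound) For closed $A\subset\cW$,
\[
\limsup_{\ve\searrow0}\ve^2\log\PP(\ve w\in A)
\le-\inf\{\|h\|_{\cH}^2/2\mid h\in A\cap\cH\}.
\]

Volumes and determinants on finite-dimensional subspaces of $\cH$ always refer to
$\|\cdot\|_{\cH}$.

\begin{lm}\label{lm.cm}
We have $k^N_v\in\cH$ and $\|k^N_v\|_{\cH}\le CN^H|v|$.
\end{lm}

\begin{proof}
For finitely many $c_l\in\R$ and $\tau_l\ge0$ put
$P(\omega)=\sum_lc_l(e^{i\tau_l\omega}-1)$. By scaling,
$|\tau|^{2H}=c_H\int_{\R}|e^{i\tau\omega}-1|^2|\omega|^{-1-2H}d\omega$ for a constant
$c_H>0$. Polarization gives
\[
\E\Bigl[\Bigl(\sum_lc_lw^1_{\tau_l}\Bigr)^2\Bigr]
=c_H\int_{\R}|P(\omega)|^2|\omega|^{-1-2H}d\omega .
\]
Write $g'(\tau)=\int e^{i\tau\omega}\psi(\omega)\,d\omega$ with a Schwartz function
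$\psi$. Then $\sum_lc_lg(\tau_l)=\int P(\omega)\psi(\omega)(i\omega)^{-1}d\omega$.
As $\int|\psi|^2|\omega|^{2H-1}d\omega<\infty$, the Cauchy--Schwarz inequality yields
\[
\Bigl|\sum_lc_lg(\tau_l)\Bigr|
\le C\,\E\Bigl[\Bigl(\sum_lc_lw^1_{\tau_l}\Bigr)^2\Bigr]^{1/2}.
\]
Replacing $\tau_l$ by $N\tau_l$ multiplies the right side by $N^H$.
Now apply (G1) to each component.
\end{proof}

\section{An upper bound for contributions to the density}

For $A\subset\cW$ let $A^\delta$ be the closed set
$\{x\in\cW\mid{\rm dist}(x,A)\le\delta\}$. Let $\rho$ be as in Proposition
\ref{pr.move}. The factor $r^n$ in the next estimate allows us to pass from
probabilities to densities.

\begin{pr}\label{pr.bound}
For each $\theta\in(0,1)$ there is a constant $C_\theta$ with the following property.
If $0<\ve\le1$, $|s|\le\rho$, $r>0$, and $A\subset\cW$ is a Borel set with
$F(A,s)\subset B_r$, then
\[
\PP(\ve w\in A)\le C_\theta\,(r/\ve)^n\,\PP(\ve w\in A^\ve)^\theta .
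\]
\end{pr}

\begin{proof}
Divide $A$ into the sets
\[
A_N=\{x\in A\mid\rho(N-1)^\alpha\le\|x\|<\rho N^\alpha\},\qquad N\ge1 .
\]
Fix $N$ and decompose $w=w'+\zeta$ by (G2), using the $n$-dimensional space
$\cE_N=\{k^N_v\mid v\in\R^n\}$. For $x\in\cW$ consider the slice
$T=\{\xi\in\cE_N\mid x+\xi\in A_N\}$. If two of its points differ by $k^N_v$, then
$2^{-N}|v|\le2r$ by Proposition \ref{pr.move}. By Lemma \ref{lm.cm}, $T$ has
$\cH$-diameter at most $CN^H2^Nr$, and hence volume at most $C4^{nN}r^n$.

The density of $\ve\zeta$ is
$\varphi(\xi)=(2\pi\ve^2)^{-n/2}\exp(-\|\xi\|_{\cH}^2/2\ve^2)$.
It is at least $e^{-1/2}\varphi(\xi)$ throughout the half ball
\[
\{\xi+h\mid h\in\cE_N,\ \|h\|_{\cH}\le\ve,\ \la\xi,h\ra_{\cH}\le0\}.
\]
For $\xi\in T$, the translate of this half ball by $x$ lies in $A_N^\ve$. Therefore
\[
\varphi(\xi)\le C\ve^{-n}\,\PP(x+\ve\zeta\in A_N^\ve)\qquad(\xi\in T).
\]
Integrate over $\xi\in T$, and then over $x$ with respect to the law of $\ve w'$.
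We get
\[
\PP(\ve w\in A_N)\le C4^{nN}(r/\ve)^n\,\PP(\ve w\in A_N^\ve),
\]
with $C$ independent of $N,\ve,s,r$ and $A$. If $\ve w\in A_N^\ve$, then
$\ve w\in A^\ve$ and $\|w\|\ge\rho(N-1)^\alpha-1$. Thus
\[
\PP(\ve w\in A)\le C(r/\ve)^n\,\PP(\ve w\in A^\ve)^\theta
\sum_{N\ge1}4^{nN}\,\PP\bigl(\|w\|\ge\rho(N-1)^\alpha-1\bigr)^{1-\theta}.
\]
By (G3) the last probability is $O(\exp(-cN^{2\alpha}))$ for some $c>0$.
The series converges because $2\alpha>1$.
\end{proof}

\section{On-diagonal and off-diagonal asymptotics}

Throughout this section we assume {\bf (A1)}--{\bf (A3)} and allow $a'=a$.

\subsection{Localization around the minimizer}

\begin{lm}\label{lm.far}
For every open neighborhood $U$ of $\bar\gamma$ in $\cW$ there is $c>0$ such that,
for all small $t>0$ and $\ve=t^H$,
\[
\limsup_{r\searrow0}|B_r|^{-1}\,\PP\bigl(\ve w\notin U,\ F(\ve w,t)\in B_r\bigr)
\le\exp\Bigl(-\frac{\|\bar\gamma\|_{\cH}^2+c}{2\ve^2}\Bigr).
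\]
\end{lm}

\begin{proof}
For $\delta>0$ let $\Gamma_\delta$ be the closed $\delta$-neighborhood of
\[
\{x\in\cW\setminus U\mid F(x,s)\in B_\delta\text{ for some }|s|\le\delta\}.
\]
The sets
$\{h\in\Gamma_\delta\cap\cH\mid\|h\|_{\cH}^2\le\|\bar\gamma\|_{\cH}^2+\delta\}$
are compact in $\cW$ and decrease as $\delta\searrow0$. By continuity of $F$, a point
common to all of them would lie in $K_a^{a'}\setminus U$ and have $\cH$-norm at most
$\|\bar\gamma\|_{\cH}$. This contradicts {\bf (A2)}, so one of the sets is empty.
For that $\delta$, (G4) gives
\[
\limsup_{\ve\searrow0}\ve^2\log\PP(\ve w\in\Gamma_\delta)
\le-(\|\bar\gamma\|_{\cH}^2+\delta)/2 .
\]
Let $A=\{x\in\cW\setminus U\mid F(x,t)\in B_r\}$. Then $A^\ve\subset\Gamma_\delta$
once $r,t,\ve\le\delta$. By Proposition \ref{pr.bound}, the left side in the lemma is
at most $C_\theta\,\ve^{-n}\PP(\ve w\in\Gamma_\delta)^\theta/|B_1|$ for small $t$.
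It remains to choose $\theta<1$ with
$\theta(\|\bar\gamma\|_{\cH}^2+\delta)>\|\bar\gamma\|_{\cH}^2$.
\end{proof}

\subsection{A formula for the localized density}

Let $L:\cW\to\R^n$ be the restriction of $D_xF(\bar\gamma,0)$. Take $N$ with
$\|\bar\gamma\|<\rho N^\alpha$. Proposition \ref{pr.move}, applied to small multiples
of $v$, gives $|Lk^N_v|\ge2^{-N}|v|$. Hence $L$ maps $\cH$ onto $\R^n$.

Put $\cZ=\ker L$ and let $\cE$ be the orthogonal complement of $\cZ\cap\cH$ in $\cH$.
Then $L|_{\cE}$ is an isomorphism onto $\R^n$, and $\cW=\cZ\oplus\cE$. The projection
$\Pi={\rm Id}-(L|_{\cE})^{-1}L$ onto $\cZ$ is bounded on $\cW$ and orthogonal on
$\cH$. In the decomposition (G2) for this $\cE$ we have $Lw'=0$, that is,
$w'=\Pi w$. By the Lagrange multiplier rule, $\bar\gamma\in\cE$.

Apply the implicit function theorem to the equation
\begin{equation}\label{impl}
F(z+\xi,s)=b\qquad(z\in\cZ,\ \xi\in\cE)
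\end{equation}
at $(z,s,b,\xi)=(0,0,a',\bar\gamma)$. We obtain an open neighborhood $\cE_0$ of
$\bar\gamma$ in $\cE$ such that, for every sufficiently small $\eta>0$, the following
holds. If $\|z\|,|s|,|b-a'|<\eta$, then (\ref{impl}) has exactly one solution
$\xi=\xi(z,s,b)$ in $\cE_0$. This solution is smooth in $(z,s,b)$, and
$\partial_b\xi$ is bounded and invertible. Define the smooth functions
\[
S(z,s)=\tfrac12\|\xi(z,s,a')\|_{\cH}^2,\qquad
J(z,s)=|\det\partial_b\xi(z,s,a')|>0 .
\]
Differentiate (\ref{impl}) at the base point. Since $L$ vanishes on $\cZ$, we get
$D_z\xi(0,0,a')=0$ and
\begin{equation}\label{first}
S(0)=\tfrac12\|\bar\gamma\|_{\cH}^2,\qquad DS(0)(z,s)=-\beta s,\qquad
\beta:=\bigl\la\bar\gamma,(L|_{\cE})^{-1}\partial_sF(\bar\gamma,0)\bigr\ra_{\cH}.
\end{equation}
In particular $\beta=0$ when $a'=a$.

Let $U=\{z+\xi\mid z\in\cZ,\ \|z\|<\eta,\ \xi\in\cE_0\}$, and let $0<t,r<\eta$ and
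$\ve=t^H$. Condition on $w'$, and substitute $\xi=\xi(\ve w',t,b)$ in the Gaussian
integral over $\cE$. This substitution is injective in $b$ by (\ref{impl}), and gives
\begin{multline*}
\PP\bigl(\ve w\in U,\ F(\ve w,t)\in B_r\bigr)\\
=(2\pi\ve^2)^{-n/2}\,\E\Bigl[\int_{B_r}
e^{-\|\xi(\ve w',t,b)\|_{\cH}^2/2\ve^2}\,|\det\partial_b\xi(\ve w',t,b)|\,db\ ;\
\|\ve w'\|<\eta\Bigr].
\end{multline*}
Divide by $|B_r|$ and let $r\searrow0$. By bounded convergence the limit is
\begin{equation}\label{local}
p_U(t)=(2\pi\ve^2)^{-n/2}\,
\E\bigl[J(\ve w',t)\,e^{-S(\ve w',t)/\ve^2}\ ;\ \|\ve w'\|<\eta\bigr].
\end{equation}
From (\ref{dens}), (\ref{scale}) and Lemma \ref{lm.far} we conclude that, for small $t$,
\begin{equation}\label{diff}
0\le p(t,a,a')-p_U(t)\le\exp\Bigl(-\frac{\|\bar\gamma\|_{\cH}^2+c}{2\ve^2}\Bigr).
\end{equation}

\subsection{An integrability lemma}

Define a continuous quadratic form on $\cZ$ by $q(z)=-\frac12D_z^2S(0)\la z,z\ra$.

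\begin{lm}\label{lm.int}
There is $\kappa>0$ such that $G(z)=\exp(q(z)+\kappa\|z\|^2)$ satisfies
$\E[G(w')]<\infty$.
\end{lm}

\begin{proof}
For $0\ne h\in\cZ\cap\cH$, the curve $\gamma(u)=uh+\xi(uh,0,a')$ lies in $K_a^{a'}$
and has $\gamma(0)=\bar\gamma$, $\gamma'(0)=h$. By orthogonality,
$\|\gamma(u)\|_{\cH}^2=u^2\|h\|_{\cH}^2+2S(uh,0)$. So {\bf (A3)} gives
$q(h)<\|h\|_{\cH}^2/2$.

Consequently $q\circ\Pi<1/2$ on the closed unit ball of $\cH$. This ball is compact in
$\cW$. Hence there are $\kappa>0$ and $c>1$ such that
$Q(x)=q(\Pi x)+\kappa\|\Pi x\|^2$ is at most $1/(2c)$ on it. Since $Q$ is homogeneous
of degree two, $\|h\|_{\cH}^2/2\ge c$ for every $h\in\cH$ in the closed set
$\{Q\ge1\}$. Now (G4) with $\ve=\lambda^{-1/2}$ yields
\[
\limsup_{\lambda\to\infty}\lambda^{-1}\log\PP(Q(w)\ge\lambda)\le-c<-1 .
\]
Therefore $G(w')=e^{Q(w)}$ is integrable.
\end{proof}

\subsection{Proof of Theorem \ref{tm.main}}

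Fix $m\ge1$, and give $\cZ\times\R$ the norm $\max(\|z\|,|s|)$. Choose $\eta$ so small
that, on the open ball of radius $\eta$ about $0$, the derivatives of $S$ and $J$ of
order at most $m+2$ are bounded and $\|D^2S-D^2S(0)\|\le\kappa$. This is possible
because each derivative is continuous at $0$.

Regard $\ve$ and $u$ for the moment as independent real variables. For $z\in\cZ$ write
$Y=(z,u)$, and let
\[
\Omega_z=\{(\ve,u)\in(-1,1)^2\mid\|\ve Y\|<\eta\}.
\]
This set is open and star-shaped about $(0,0)$. On it define
\[
R(\ve,u,z)=\int_0^1(1-\theta)\,D^2S(\theta\ve Y)\la Y,Y\ra\,d\theta,\qquad
f(\ve,u,z)=J(\ve Y)\,e^{-R(\ve,u,z)} .
\]
Taylor's formula and (\ref{first}) give
$S(\ve Y)=\frac12\|\bar\gamma\|_{\cH}^2-\beta\ve u+\ve^2R$.
For $\ve=t^H$ and $u=t^{1-H}$ we have $\ve u=t$, so (\ref{local}) becomes
\begin{equation}\label{local2}
p_U(t)=
\exp\Bigl(-\frac{\|\bar\gamma\|_{\cH}^2}{2t^{2H}}+\frac{\beta}{t^{2H-1}}\Bigr)\,
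\frac{\E[f(\ve,u,w')\,;\,\|\ve w'\|<\eta]}{(2\pi)^{n/2}\,t^{nH}} .
\end{equation}

By the choice of $\eta$, on $\Omega_z$ we have
\[
-R\le-\tfrac12D^2S(0)\la Y,Y\ra+\tfrac\kappa2\|Y\|^2
\le q(z)+\tfrac\kappa2\|z\|^2+C(1+\|z\|).
\]
The $(\ve,u)$-derivatives of $R$ and of $J(\ve Y)$ of order at most $m$ are bounded
by a fixed polynomial in $\|z\|$. The spare factor $\exp(\kappa\|z\|^2/2)$ in $G$
absorbs both $e^{C\|z\|}$ and any polynomial. Hence
\begin{equation}\label{major}
|\partial_\ve^i\partial_u^jf(\ve,u,z)|\le C(1+\|z\|)^{-m}G(z)
\qquad\bigl(i+j\le m,\ (\ve,u)\in\Omega_z\bigr),
\end{equation}
with $C$ independent of $z$.

Put $f_{ij}(z)=\partial_\ve^i\partial_u^jf(0,0,z)/(i!\,j!)$. These functions depend on
neither $m$ nor $\eta$. For $0<\ve,u<1$ with $\ve u<\eta$, and all $z\in\cZ$, we have
\begin{equation}\label{taylor}
\Bigl|\mathbf{1}_{\{\|\ve z\|<\eta\}}f(\ve,u,z)-\sum_{i+j<m}f_{ij}(z)\,\ve^iu^j\Bigr|
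\le C(\ve+u)^mG(z).
\end{equation}
Indeed, if $\|\ve z\|<\eta$, this follows from Taylor's formula on $\Omega_z$ and
(\ref{major}). Otherwise $(1+\|z\|)^{-m}\le(\ve/\eta)^m$, and (\ref{major}) at
$(0,0)$ bounds each term of the sum.

By (\ref{major}) and Lemma \ref{lm.int}, the numbers
$c_{ij}=(2\pi)^{-n/2}\E[f_{ij}(w')]$ are finite. Take $z=w'$, $\ve=t^H$ and
$u=t^{1-H}$ in (\ref{taylor}), take expectations, and note that $\ve\le u$.
By (\ref{local2}), $p_U(t)$ has the asserted expansion. So does $p(t,a,a')$, by
(\ref{diff}), because $\exp(-(c+2\beta t)/2t^{2H})$ tends to zero faster than every
power of $t$.

Finally, $c_{00}=(2\pi)^{-n/2}J(0)\,\E[e^{q(w')}]>0$. The identity
$f(-\ve,-u,-z)=f(\ve,u,z)$ gives $f_{ij}(-z)=(-1)^{i+j}f_{ij}(z)$. Since $w'$ and
$-w'$ have the same law, $c_{ij}=0$ for odd $i+j$. \qed

\section{Comparison with preceding proofs}

{\bf (i)} The proof in \cite{in} needs moments of the Jacobian process and its inverse,
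bounds for Malliavin derivatives of all orders, uniform non-degeneracy of the Malliavin
matrix through a Norris-type lemma, and Watanabe's pullback and expansion theorems
(Sections 3--5 there). None of these occurs above. Our only global estimate on the
equation is Proposition \ref{pr.move}.

\medskip\noindent
{\bf (ii)} Sections 6--8 of \cite{in} expand the solution in fractional powers of
$\ve$ in Sobolev norms. They then use smooth cut-offs built from Besov norms and three
exponential integrability lemmas. Here one Taylor formula in two variables and
Lemma \ref{lm.int} suffice, and the diagonal needs no separate argument. The facts we
quote, namely the smoothness of the It\^o map and the basic theory of Gaussian
measures, are also used in \cite{in}.

\medskip\noindent
{\bf (iii)} The proof in \cite{bo} applies Fourier inversion and Laplace's method with
an auxiliary function built from the Riemannian distance. The structure condition on
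the brackets serves to identify that distance. Formula (\ref{local}) requires neither
Fourier inversion nor geometry.

\medskip\noindent
{\bf (iv)} Those methods give further information which we do not pursue.
The expansion in \cite{in} is carried out before taking the generalized expectation,
and \cite{bo} gives smooth dependence on the end points in its special case.
Our argument uses the smoothness of $F$ on a Banach space carrying $w$, so it does not
apply as it stands to the range $H\le1/2$ of \cite{in2,inn}.

\end{document}
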